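\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\nG}{\nabla_\Gamma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Two-Phase Flows on Evolving Surfaces in the Energy Space]{Two-Phase Flows with Different Densities on Evolving Surfaces: Well-Posedness in the Energy Space and the Sharp Separation Condition}
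\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffuse interface models, PDEs on surfaces, Navier-Stokes/Cahn-Hilliard system, uniqueness of weak solutions, strict separation}
\subjclass[2020]{35Q35, 35A02, 76D03, 76T06}

\begin{abstract}
We prove that the Navier-Stokes/Cahn-Hilliard system with different densities on a prescribed evolving closed surface has exactly one weak solution for every initial datum of finite energy, and that this solution is strong for positive times. No energy inequality is assumed. The mobility may depend on the concentration, and the convex part of the potential is arbitrary. We also find an integral condition on a singular potential which is necessary and sufficient for all strong solutions to stay away from the pure phases up to the initial time. Uniqueness follows by duality from a vorticity estimate which loses an arbitrarily small power of time.
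\end{abstract}
\maketitle

\section{Introduction}

Mixtures of two viscous fluids on a moving surface, such as a membrane, can be described by coupling a surface Navier-Stokes equation to a Cahn-Hilliard equation. For fluids with different densities, Abels, Garcke and Poiatti \cite{AGP1} derived a surface version of the model of Abels, Garcke and Gr\"un \cite{AGG}. On a given evolving surface $\mathcal S=\bigcup_{t\in[0,T]}\{t\}\times\Gamma(t)$, $\Gamma(t)\subset\mathbb R^3$, it reads
\begin{equation}\label{orig}
\begin{cases}
\rho\mathbf P\partial_t^\circ v+((\rho v+J)\cdot\nG)v+v_{\mathbf n}\mathbf H(\rho v+J)-2\mathbf P\dv_\Gamma(\nu(\vp)\E_S(v))+\nG\pi\\
\qquad=-\mathbf P\dv_\Gamma(\nG\vp\otimes\nG\vp)+2\mathbf P\dv_\Gamma(\nu(\vp)v_{\mathbf n}\mathbf H)+\frac\rho2\nG(v_{\mathbf n})^2,\\
\dv_\Gamma v=-Hv_{\mathbf n},\\
\partial_t^\circ\vp+v\cdot\nG\vp=\dv_\Gamma(m(\vp)\nG\mu),\\
\mu=-\Delta_\Gamma\vp+\Psi'(\vp).
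\end{cases}
\end{equation}
The unknowns are the tangential velocity $v$, the pressure $\pi$, the order parameter $\vp\in[-1,1]$ and the chemical potential $\mu$. The density $\rho=\rho(\vp)$ is affine with slope $\kappa$, and $J=-\kappa m(\vp)\nG\mu$ is the diffusive mass flux. The normal velocity $v_{\mathbf n}$, the mean curvature $H$, the Weingarten map $\mathbf H$ and the tangential projection $\mathbf P$ are given, with $\int_{\Gamma(t)}Hv_{\mathbf n}\,d\sigma=0$. Finally, $\partial_t^\circ$ is the normal time derivative, $\E_S$ is the symmetric covariant gradient, and $\Psi(s)=F(s)-\frac{\theta_0}2s^2$ with $F$ convex.

Our starting point is the main theorem of \cite{AGP2}. It gives a unique global strong solution, strictly separated from $\pm1$, under three restrictions: $v_0$ and the initial chemical potential lie in $H^1$, the mobility $m$ is constant, and $|F'(\pm(1-r))|\ge c|\log r|^\beta$ for small $r$ and some $\beta>\frac12$. The growth condition is that of Gal and Poiatti \cite{GalP}; for separation on evolving surfaces see also Caetano, Elliott, Grasselli and Poiatti \cite{CEGP}. In flat domains, weak solutions were constructed by Abels, Depner and Garcke \cite{ADG}. Global strong solutions in the plane are due to Giorgini \cite{Gio} and to Abels, Garcke and Giorgini \cite{AGGio}. After Conti, Galimberti, Gatti and Giorgini \cite{CGGG} had treated the Cahn-Hilliard equation with variable mobility, Stange \cite{St} and Grasselli, Ouyang and Wu \cite{GOW} obtained global strong solutions for planar flow models with such mobilities. The uniqueness results for different densities in these works require at least one of the solutions to be strong. For equal densities, uniqueness of weak solutions was proved by Giorgini, Miranville and Temam \cite{GMT} in planar domains and by Elliott and Sales \cite{ES} on evolving surfaces. For different densities we know of no such result, even on the flat torus with constant mobility and logarithmic potential.

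We remove all three restrictions from the well-posedness statement: weak solutions exist and are unique for all data of finite energy, all positive $C^2$ mobilities and all convex $F$. For the separation statement of \cite{AGP2} some growth of $F'$ is needed, and we determine exactly how much.

The flux $J$ causes two difficulties. It is only square integrable in space and time, which is supercritical for a drift. Moreover, the convexity of $F$ controls the difference of two order parameters, but not the difference of the fluxes. We deal with the first point by an $H^1$ estimate for the linearized momentum equation which loses only a factor $t^{-\eps}$. For the second, we write the difference of the fluxes as a time derivative plus a remainder, and move the derivative onto the solution of a dual problem. The argument closes because the Cahn-Hilliard equation smooths on the length scale $t^{1/4}$, which is larger than the viscous scale $t^{1/2}$. Time-weighted estimates also underlie the uniqueness theory of the inhomogeneous Navier-Stokes equations, where $J=0$; see \v Skondri\'c \cite{Sk} and the references there. Estimates with a small loss for non-Lipschitz drifts go back to Bahouri and Chemin \cite{BC}.

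Section~\ref{sec:set} transfers the system to a fixed surface, and Section~\ref{sec:main} states the results. Sections~\ref{sec:CH} and \ref{sec:lin} treat the Cahn-Hilliard equation and the linearized momentum equation. The two main theorems are proved in Sections~\ref{sec:proof} and \ref{sec:sep}.

\section{Assumptions and Functional Setting}\label{sec:set}

\subsection{An Area Preserving Flow Map}
We keep the geometric hypotheses of \cite{AGP1,AGP2}. Thus $\Gamma_0$ is a closed, connected, oriented $C^6$ surface, and $\Gamma(t)$ is its image under a $C^6$ map on $[0,T]\times\Gamma_0$ which is an embedding for each $t$. Let $\Pi$ be the mean-free solution of $-\Delta_\Gamma\Pi=Hv_{\mathbf n}$, and let $W=v_{\mathbf n}\mathbf n+\nG\Pi$. Then $\dv_\Gamma W=0$. In the given parametrization, the equation for $\Pi$ has $C^4$ coefficients and data. Differentiating it in time, we get $\partial_t^j\Pi\in C([0,T];W^{6-j,p})$ for $j\le4$ and $p<\infty$, hence $W\in C^4(\mathcal S)$. The flow $\Phi_t\colon\Gamma_0\to\Gamma(t)$ of $W$ preserves area, and $\Phi$, $\partial_t\Phi$ are of class $C^4$. By Moser's theorem \cite{Mo}, a $C^5$ diffeomorphism identifies $\Gamma_0$ with a smooth surface $M$ on which the area form $d\sigma$ is smooth.

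We pull all quantities back to $M$ by $\Phi_t$. Let $g(t)$ be the resulting metric, and let $u$, $B$, $b$ be the pullbacks of $v-\nG\Pi$, $\nG W$, $\mathbf P\partial_t^2\Phi$. Only the following facts will be used.
\begin{itemize}
\item[(G)] $M$ is a smooth closed connected oriented surface. The fields $g,B,b$ are of class $C^3$ on $[0,T]\times M$, all metrics $g(t)$ have the same smooth area form, and the symmetric part of $B$ is $S=\frac12g^{-1}\partial_tg$.
\end{itemize}
From now on all operators and scalar products refer to $g(t)$. We write $\nabla_zy=(\nabla y)z$ for the covariant derivative and $\E(y)$ for the symmetric part of $\nabla y$. For a tangential field $y$, the tangential part of its time derivative along $\Phi$ becomes $D_ty=\partial_ty+By$.

By \cite[Section 2]{AGP1}, the first equation in \eqref{orig} is the tangential part of
\[
\rho\partial_t^\circ U+((\rho v+J)\cdot\widehat\nabla_\Gamma)U+\nG\pi=\dv_\Gamma(2\nu\E_S(U)-\nG\vp\otimes\nG\vp),\qquad U=v+v_{\mathbf n}\mathbf n,
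\]
where $\widehat\nabla_\Gamma$ acts componentwise. Inserting $U=u+W$, we see that \eqref{orig} is equivalent to
\begin{gather}
\rho D_tu+\nabla_qu+Bq+\rho b+\nabla\pi=\dv\TT,\qquad\dv u=0,\label{NS}\\
\partial_t\vp+u\cdot\nabla\vp=\dv(m(\vp)\nabla\mu),\qquad\mu+\Delta\vp+\theta_0\vp\in\partial F(\vp),\label{CH}
\end{gather}
where $\partial F$ is the subdifferential and
\[
q=\rho u+J,\qquad J=-\kappa m(\vp)\nabla\mu,\qquad\TT=2\nu(\vp)(\E(u)+S)-\nabla\vp\otimes\nabla\vp .
\]
Note that \eqref{CH} implies $\partial_t\rho+\dv q=0$. The flat torus, with $B=0$ and $b=0$, also satisfies (G).

\subsection{Function Spaces and Uniform Estimates}
We write $\int f$ for $\int_Mf\,d\sigma$, $\overline f$ for the mean value, and $\n\cdot$ for the $L^2$ norm. Sobolev norms taken at different times are uniformly equivalent. Since the area form is fixed, \emph{the divergence of vector fields does not depend on $t$}. We denote the solenoidal fields in $L^2$ and $H^1$ by $L^2_\sigma$ and $H^1_\sigma$, and set
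\[
\EE(s,\tau)=H^1(s,\tau;L^2_\sigma)\cap L^2(s,\tau;H^2)\hookrightarrow C([s,\tau];H^1_\sigma).
\]
Smooth solenoidal fields are dense in these spaces. Let $\curl$ be the scalar curl, $\nabla^\perp$ its formal adjoint, and $\mathcal K$ the Gauss curvature. For solenoidal $y$,
\begin{equation}\label{divcurl}
-2\dv\E(y)=\nabla^\perp\curl y-2\mathcal Ky,\qquad\n y_{H^{i+1}}\le C(\n y+\n{\curl y}_{H^i}),\quad i=0,1 .
\end{equation}
In particular $\n y_{H^1}\le C(\n y+\n{\E(y)})$. We use without comment the inequalities
\[
\n f_{L^4}^2\le C\n f\n f_{H^1},\qquad\n f_{L^\infty}^2+\n f_{H^1}^2\le C\n f\n f_{H^2},\qquad\n{\nabla f}_{L^4}^2\le C\n f_{L^\infty}\n f_{H^2}.
\]
Put $\ell=\ell(t)=\log(e+1/t)$. Then
\begin{equation}\label{bil}
\n{f_1f_2}\le C\sqrt{\ell}\,\n{f_1}_{H^1}(\n{f_2}+t\n{f_2}_{L^4}).
\end{equation}
Indeed, for $p=4\ell$ the left side is at most $\n{f_1}_{L^p}\n{f_2}^{1-4/p}\n{f_2}_{L^4}^{4/p}$, while $\n{f_1}_{L^p}\le C\sqrt p\n{f_1}_{H^1}$ and $t^{-4/p}\le e$. We also need the inequalities of Brezis and Wainger \cite{BW} and of Hansson \cite{Han},
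\begin{gather}
\n f_{L^\infty}\le C(1+\n f_{H^1})\sqrt{\log(e+\n f_{W^{1,4}})},\label{BW}\\
\int_0^{|M|}\Big(\frac{f^{**}(a)}{1+\log(|M|/a)}\Big)^2\frac{da}a\le C\n f_{H^1}^2 .\label{Han}
\end{gather}
Here $f^*$ is the decreasing rearrangement of $|f|$ and $f^{**}(a)=a^{-1}\int_0^af^*$. The more common form of \eqref{Han}, with $f^*$, is equivalent by Hardy's inequality. Both estimates pass to $M$ by a partition of unity. Finally, for vector fields we use the norms
\[
\n h_t^2=\n h_{H^1}^2+t^{-1/2}\n h^2,\qquad\n w_{t,*}=\sup_{\n h_t\le1}\int w\cdot h\le t^{1/4}\n w .
\]

\subsection{Time Differentiation of some Bilinear Forms}
If $\partial_t\rho+\dv q=0$, then (G) gives
\begin{equation}\label{dt1}
\ddt\int\rho\,y\cdot z=\int(\rho D_ty+\nabla_qy)\cdot z+\int y\cdot(\rho D_tz+\nabla_qz).
\end{equation}
If $u$ is solenoidal and $\dot f=\partial_tf+u\cdot\nabla f$, then for smooth functions $c,f_1,f_2$
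\begin{equation}\label{dt2}
\ddt\int c\nabla f_1\cdot\nabla f_2=\int\big(\dot c\nabla f_1\cdot\nabla f_2+c\nabla\dot f_1\cdot\nabla f_2+c\nabla f_1\cdot\nabla\dot f_2-2c(\E(u)+S)\nabla f_1\cdot\nabla f_2\big).
\end{equation}

\subsection{Assumptions on the Potential and the Coefficients}
\begin{itemize}
\item[(H1)] $\theta_0\ge0$, and $F\colon[-1,1]\to[0,\infty)$ is convex and continuous. We set $F=+\infty$ outside $[-1,1]$.
\item[(H2)] $\nu\in C^1([-1,1])$ and $m\in C^2([-1,1])$ are positive.
\item[(H3)] $\rho(s)=\rho(0)+\kappa s$ is positive on $[-1,1]$.
\end{itemize}
We call $F$ \emph{singular} if $F\in C^1((-1,1))$ and $F'(s)\to\pm\infty$ as $s\to\pm1$. In that case the inclusion in \eqref{CH} means that $|\vp|<1$ a.e.\ and $\mu=-\Delta\vp+\Psi'(\vp)$. The choice $F=0$ gives the double obstacle potential.

\section{Main Results}\label{sec:main}

We call $(u_0,\vp_0)$ \emph{admissible} if $u_0\in L^2_\sigma$, $\vp_0\in H^1$, $|\vp_0|\le1$ and $|\overline{\vp_0}|<1$. For \eqref{orig}, the first condition means $v_0\in L^2$ and $\dv_\Gamma v_0=-Hv_{\mathbf n}$. Admissible data are \emph{regular} if $u_0\in H^1$, $\vp_0\in H^2$, and $\mu_0+\Delta\vp_0+\theta_0\vp_0\in\partial F(\vp_0)$ a.e.\ for some $\mu_0\in H^1$. We use the same words for $\vp_0$ alone.

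\begin{definition}
A \emph{weak solution} is a triple $(u,\vp,\mu)$ with $(u,\vp)(0)=(u_0,\vp_0)$ and
\begin{gather}
u\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1),\notag\\
\vp\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;H^{-1}),\qquad\mu\in L^2(0,T;H^1),\label{class}
\end{gather}
such that the equation in \eqref{CH} holds in $H^{-1}$, the inclusion holds a.e., and
\begin{equation}\label{weak}
\Big[\int\rho u\cdot y\Big]_0^t=\int_0^t\!\!\int\big(u\cdot(\rho D_ty+\nabla_qy)-(Bq+\rho b)\cdot y-\TT:\nabla y\big)
\end{equation}
for all $t\in[0,T]$ and all smooth solenoidal $y$. It is \emph{strong on $[s,T]$} if, for all $p<\infty$,
\[
u\in\EE(s,T),\qquad\vp\in L^\infty(s,T;W^{2,p})\cap H^1(s,T;H^1),\qquad\mu\in L^\infty(s,T;H^1)\cap L^2(s,T;H^3),
\]
and \eqref{NS}--\eqref{CH} hold a.e.\ on $(s,T)\times M$ with some $\pi\in L^2(s,T;H^1)$.
\end{definition}

\begin{theorem}[Global well-posedness in the energy space]\label{main}
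Assume \textup{(G)} and \textup{(H1)--(H3)}, and let $(u_0,\vp_0)$ be admissible.
\begin{enumerate}
\item[(i)] There is a weak solution, and $(u,\vp,\nabla\mu)$ is unique among all weak solutions. If $F$ is singular, then $\mu$ is unique as well.
\item[(ii)] $(u,\vp)\in C([0,T];L^2_\sigma\times H^1)$, and the solution is strong on $[s,T]$ for every $s>0$. If the data are regular, it is strong on $[0,T]$.
\item[(iii)] If admissible data converge weakly in $L^2_\sigma\times H^1$ to $(u_0,\vp_0)$, then the solutions converge to $(u,\vp)$ in $C([s,T];L^2_\sigma\times H^1)$ for every $s>0$.
\end{enumerate}
For a given system, the norms on $[s,T]$ in \textup{(ii)} are bounded in terms of $s$, $\n{u_0}$, $\n{\vp_0}_{H^1}$ and $1-|\overline{\vp_0}|$. For $s=0$ the bound also involves $\n{u_0}_{H^1}$ and $\n{\mu_0}_{H^1}$.
\end{theorem}

For singular $F$ and $0\le\delta<\frac12$ we define
\[
I_\pm(\delta)=\int_\delta^{1/2}\frac{|F'(\pm(1-r))|^2}{r\log^2r}\,dr .
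\]

\begin{theorem}[The sharp separation condition]\label{sep}
Assume in addition that $F$ is singular.
\begin{enumerate}
\item[(i)] Suppose that $I_+(0)=I_-(0)=\infty$. Let $s>0$, or let $s=0$ and the data be regular. Then there is $\delta>0$, depending only on the quantities listed in Theorem~\ref{main}, such that
\begin{equation}\label{separ}
|\vp|\le1-\delta\quad\text{on }[s,T]\times M .
\end{equation}
If also $F\in C^3((-1,1))$, then $\vp\in L^\infty(s,T;H^3)\cap L^2(s,T;H^4)$ and $\mu\in H^1(s,T;H^{-1})$.
\item[(ii)] If $I_+(0)<\infty$ or $I_-(0)<\infty$, there are regular data for which \eqref{separ} with $s=0$ fails for every $\delta>0$.
\item[(iii)] In either case, $\{t\in(0,T]:\n{\vp(t)}_{L^\infty}<1\}$ is open in $(0,T]$ and has full measure.
\end{enumerate}
\end{theorem}

\begin{remark}
If $|F'(\pm(1-r))|$ is comparable to $|\log r|^\beta$, the hypothesis of Theorem~\ref{sep}(i) holds exactly when $\beta\ge\frac12$. It also holds for the slower growth $(|\log r|/\log|\log r|)^{1/2}$. The main theorem of \cite{AGP2} is the special case of regular data, $m\equiv1$ and $\beta>\frac12$.
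\end{remark}

\begin{remark}
For the potentials in Theorem~\ref{sep}(ii), we do not know whether separation holds at \emph{every} positive time. We also make no claim for domains with a no-slip boundary, since the vorticity estimate of Section~\ref{sec:lin} uses that $M$ is closed.
\end{remark}

\section{The Advective Cahn-Hilliard Equation with Variable Mobility}\label{sec:CH}

We adapt the higher-order estimates of \cite{AGGio,CGGG} to a moving metric and record their behavior as $t\to0$. For related results in flat domains see \cite{St,GOW}. Throughout,
\[
\hat\mu=\mu+\theta_0\vp,\qquad\lambda=(1+\n{\nabla\mu})^{1/2},\qquad\omega=\dv(m(\vp)\nabla\mu),\qquad k=\lambda^4+\n{\nabla\omega}.
\]
The first two lemmas concern a fixed time. The first rests on a classical inequality of Brezis and Strauss \cite{BS}.

\begin{lemma}\label{static}
Let $\vp\in H^2$, $\mu\in H^1$ and $\zeta:=\hat\mu+\Delta\vp\in\partial F(\vp)$ a.e. For $2\le p\le\infty$ and $c\in\mathbb R$,
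\begin{equation}\label{st1}
\n{\Delta\vp}^2\le\n{\nabla\hat\mu}\n{\nabla\vp},\qquad\n\zeta_{L^p}\le\n{\hat\mu}_{L^p},\qquad\int(\zeta-c)_+\le\int(\hat\mu-c)_+ .
\end{equation}
If $\n\vp_{H^1}\le R$ and $1-|\overline\vp|\ge1/R$, then for $p<\infty$
\begin{equation}\label{st2}
\n\vp_{H^2}\le C(R)\lambda,\qquad\n\mu_{H^1}+\n\vp_{W^{2,p}}\le C(R,p)\lambda^2 .
\end{equation}
The same holds for any convex $F\colon\mathbb R\to[0,\infty)$, with constants depending on $F$ only through $\max_{[-1,1]}F$.
\end{lemma}

\begin{proof}
Let $\beta$ be nondecreasing with $\beta(\zeta)\in L^2$, and let $p_a$ be the heat kernel of $\Delta$. Since $\partial F$ is monotone,
\[
\int\beta(\zeta)(e^{a\Delta}\vp-\vp)=-\frac12\iint p_a(x,x')\big(\vp(x)-\vp(x')\big)\big(\beta(\zeta(x))-\beta(\zeta(x'))\big)\le0 .
\]
Dividing by $a$ and letting $a\to0$ gives $\int\beta(\zeta)\Delta\vp\le0$, that is, $\int\beta(\zeta)\zeta\le\int\beta(\zeta)\hat\mu$. We obtain \eqref{st1} by taking for $\beta$ the identity, truncations of $|s|^{p-2}s$, and the indicator function of $(c,\infty)$.

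For $c=\overline\vp\pm1/R$, convexity gives $\int\zeta(c-\vp)\le|M|F(c)$. Hence
\[
R^{-1}\Big|\int\zeta\Big|\le C+\int\zeta(\vp-\overline\vp)\le C+\int\hat\mu(\vp-\overline\vp)\le C\lambda^2 .
\]
This bounds $\overline\mu$, and \eqref{st2} follows from \eqref{st1} by elliptic regularity.
\end{proof}

\begin{lemma}\label{ell}
Let $\n\vp_{H^1}\le R$ and $\n\vp_{H^2}\le R\lambda$ for some number $\lambda\ge1$. Let $\chi,\psi\in H^1$ satisfy $-\dv(m(\vp)\nabla\chi)=\psi$, and put $X=\n{\nabla\chi}$, $Z=\n{\nabla\psi}+\lambda^2X$. Then, for every function $\gamma$ bounded in $C^2$,
\begin{gather*}
\n{\gamma(\vp)\nabla\chi}_{H^2}+\n\psi_{H^1}\le CZ,\qquad\n{\nabla\chi}_{L^\infty}+\n{\nabla\chi}_{H^1}+\n\psi\le CX^{1/2}Z^{1/2},\\
\n{\nabla\chi}_{L^4}\le CX^{3/4}Z^{1/4},\qquad\n\psi_{L^4}\le CX^{1/4}Z^{3/4}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\overline\psi=0$ and $\n\psi^2=\int m\nabla\chi\cdot\nabla\psi\le CXZ$, which gives the bounds on $\psi$. A bootstrap in $-\Delta\chi=\psi/m+\nabla(\log m(\vp))\cdot\nabla\chi$ shows that $\chi\in H^3$. Put $X_2=\n{\nabla\chi}_{H^2}$. We differentiate the last equation and use $\n{\nabla\vp}_{L^4}^2\le C\lambda$ to find
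\[
X_2\le C\big(Z+\lambda^{1/2}X^{1/4}(Z^{3/4}+X_2^{3/4})+\lambda X^{1/2}X_2^{1/2}\big).
\]
Young's inequality yields $X_2\le CZ$. The same product estimates bound $\gamma(\vp)\nabla\chi$, and the rest is interpolation.
\end{proof}

\begin{theorem}\label{thmCH}
Let $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1)$ and let $\vp_0$ be admissible. Then \eqref{CH} has a solution in the class \eqref{class} with $\vp(0)=\vp_0$, and $(\vp,\nabla\mu)$ is unique. Moreover $\overline\vp\equiv\overline{\vp_0}$, $\vp\in C([0,T];H^1)$, and
\begin{gather}
\n{\nabla\vp(t)}^2+\int_0^t\n{\nabla\mu}^2\le C_0\Big(1+\n{\nabla\vp_0}^2+\int_0^t\n u^2\Big),\label{CH1}\\
\operatorname*{ess\,sup}_{0<t<T}t\lambda^4+\int_0^T\big(\lambda^4+tk^2+t\n{\partial_t\vp}_{H^1}^2\big)\,dt\le C .\label{CH2}
\end{gather}
Here $C_0$ is independent of $u$ and $\vp_0$, and $C$ depends on them only through their norms and $1-|\overline{\vp_0}|$. If $\vp_0$ is regular, \eqref{CH2} holds without the factors $t$, and $C$ depends also on $\n{\mu_0}_{H^1}$. Finally, for a.e.\ $t$ and $\gamma$ as in Lemma~\ref{ell},
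\begin{equation}\label{CH3}
\begin{gathered}
\n{\nabla\vp}_{L^\infty}\le C\lambda\sqrt\ell,\qquad\n{\partial_t\vp}_{H^{-1}}\le C\lambda^2,\qquad\n{\gamma(\vp)\nabla\mu}_{H^2}\le Ck,\\
\n{\nabla\mu}_{L^\infty}\le C\lambda k^{1/2},\qquad\n{\nabla\mu}_{L^4}\le C\lambda^{3/2}k^{1/4}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Approximation.} Let $F_\eps\ge0$ be smooth and convex, converging to $F$ uniformly on $[-1,1]$ and to $+\infty$ uniformly outside every neighborhood of $[-1,1]$. Mollified Moreau-Yosida approximations have these properties. We extend $m$ to a uniformly positive function bounded in $C^2(\mathbb R)$ and mollify it. We approximate $g$ in $C^3$ by smooth metrics, rescaled conformally to have area form $d\sigma$. We also approximate $u$ in $L^2(0,T;H^1)$ by smooth solenoidal fields, and $\vp_0$ in $H^1$ by smooth functions with values in $[-1,1]$.

If $\vp_0$ is regular, we choose the initial value differently. Let $G_\eps$ be smooth and converge in $H^1$ to $G=\mu_0+(1+\theta_0)\vp_0$, and solve $\phi-\Delta\phi+F_\eps'(\phi)=G_\eps$. Testing with $\phi$ and $-\Delta\phi$ bounds $\n\phi_{H^2}$ and $\int F_\eps(\phi)$. So the solutions converge to the unique solution of
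\begin{equation}\label{resolv}
G-\phi+\Delta\phi\in\partial F(\phi),
\end{equation}
which is $\vp_0$. The corresponding chemical potentials $G_\eps-(1+\theta_0)\phi$ are bounded in $H^1$.

The regularized problem is a uniformly parabolic quasilinear equation of fourth order on a closed manifold. It has a smooth local solution (see, e.g., \cite{Lun}), which by Schauder theory persists as long as $\vp$ and $\nabla\vp$ are bounded in a space-time H\"older norm. The estimates below bound $\vp$ in $L^\infty(W^{2,4})\cap H^1(H^{-1})$, so the solution is global. We omit the index $\eps$.

\textbf{Estimates.} The mean of $\vp$ is conserved. For $E=\frac12\n{\nabla\vp}^2+\int F(\vp)$ and $\Lambda=\int m|\nabla\mu|^2$,
\begin{equation}\label{en}
E'=\int(\vp u-m\nabla\mu)\cdot\nabla\hat\mu-\int S\nabla\vp\cdot\nabla\vp\le-\tfrac12\Lambda+CE+C\n{\vp u}^2 .
\end{equation}
Since $\n{\vp u}^2\le C(1+E)\n u_{H^1}^2$, Gronwall's lemma bounds $\sup E$ and $\int_0^T\Lambda$. Thus \eqref{st2} applies.

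Next, $\dot\vp=\omega$. We apply \eqref{dt2} to $\Lambda$ and to the identity $\int\mu\eta=\int\nabla\vp\cdot\nabla\eta+\int\Psi'(\vp)\eta$. With $A_0=\E(u)+S$ this gives
\begin{align*}
\tfrac12\Lambda'&=-\int\dot\mu\,\omega+\tfrac12\int m'(\vp)\omega|\nabla\mu|^2-\int mA_0\nabla\mu\cdot\nabla\mu,\\
\int\dot\mu\,\omega&=\n{\nabla\omega}^2+\int(F''(\vp)-\theta_0)\omega^2-2\int A_0\nabla\vp\cdot\nabla\omega .
\end{align*}
We use Lemma~\ref{ell} with $\chi=\mu$ and $\psi=-\omega$, so that $X\le\lambda^2$ and $Z\le k$. Since $F''\ge0$ and $\n{\nabla\vp}_{L^\infty}\le C\lambda^2$,
\[
\tfrac12\Lambda'+\n{\nabla\omega}^2\le C\n\omega^2+C(\n\omega+\n{A_0})\n{\nabla\mu}_{L^4}^2+C\n{A_0}\lambda^2k\le C(\lambda^4+\n{A_0}\lambda^2)k .
\]
As $\lambda^4$ is comparable to $1+\Lambda$, Young's inequality leads to
\[
\Lambda'+ck^2\le C(\n u_{H^1}^2+1+\Lambda)(1+\Lambda).
\]
The first factor on the right is bounded in $L^1(0,T)$. Gronwall's lemma, applied to $t(1+\Lambda)$, or to $1+\Lambda$ for regular data, gives the bounds on $\lambda$ and $k$. The bound on $\partial_t\vp$ follows from $\n{\partial_t\vp}_{H^1}\le Ck+C\n u_{H^1}\lambda^2$.

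\textbf{Passage to the limit.} Along a subsequence, $\vp_\eps\to\vp$ in $C([0,T];L^4)\cap L^2(0,T;H^1)$, and $\mu_\eps$ and $F_\eps'(\vp_\eps)$ converge weakly in $L^2(0,T;H^1)$ and $L^2(0,T;L^2)$. The energy bound forces $|\vp|\le1$. The inclusion follows from $F_\eps(c)\ge F_\eps(\vp_\eps)+F_\eps'(\vp_\eps)(c-\vp_\eps)$ for $|c|\le1$. Estimate \eqref{CH2} passes to the limit. So does the integrated form of \eqref{en}, which gives \eqref{CH1} because $\n{\vp u}\le\n u$. The bounds \eqref{CH3} follow from \eqref{BW}, the equation and the two lemmas.

By \eqref{CH2}, $\vp\in C((0,T];H^1)$. Let $E_s$ be the functional $E$ formed with $g(s)$. By convexity, for a.e.\ $s$,
\[
E_s(\vp(s))-E_s(\vp_0)\le\n{\hat\mu(s)}_{H^1}\n{\vp(s)-\vp_0}_{H^{-1}}\le Cs^{-1/2}\int_0^s\lambda^2\le C\Big(\int_0^s\lambda^4\Big)^{1/2}.
\]
Since $F$ is continuous on $[-1,1]$, we get $\limsup_{s\to0}\n{\nabla\vp(s)}\le\n{\nabla\vp_0}$, hence continuity in $H^1$ at $0$.

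\textbf{Uniqueness.} Apply the next lemma with $u_1=u_2$, and then Gronwall's lemma. This gives $\vp_1=\vp_2$, and the equation determines $\nabla\mu$.
\end{proof}

The weighted $H^{-1}$ norm used below comes from Barrett and Blowey \cite{BB} and from \cite{CGGG}.

\begin{lemma}\label{diff}
Let $(\vp_i,\mu_i)$, $i=1,2$, solve \eqref{CH} in the class \eqref{class}, with the same admissible datum and with velocities $u_i$ as in Theorem~\ref{thmCH}. Assume that $(\vp_1,\mu_1)$ satisfies \eqref{CH2}. Put $\psi=\vp_1-\vp_2$, $w=u_1-u_2$, $m_i=m(\vp_i)$, and define
\[
-\dv(m_1\nabla\chi)=\psi,\quad\overline\chi=0,\qquad\xi=m_1\nabla\chi,\qquad\NN=\int m_1|\nabla\chi|^2 .
\]
Then $\chi\in H^1(s,T;H^1)$ for all $s>0$, $\NN(0+)=0$, and
\begin{gather}
\partial_t\xi=m_1\nabla\partial_t\chi+Q\nabla\chi,\qquad Q=m'(\vp_1)\partial_t\vp_1\,\mathrm{Id}-2m_1S,\label{dtxi}\\
\NN'+cZ^2\le C(\lambda_1^4+\lambda_2^4)\NN+2\int\vp_2w\cdot\nabla\chi,\label{dN}
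\end{gather}
where $X,Z$ are as in Lemma~\ref{ell} with $\lambda=\lambda_1$.
\end{lemma}

\begin{proof}
We have $\partial_t\psi+\dv j=0$ with
\begin{equation}\label{j}
j=\psi u_1+\vp_2w-m_1\nabla(\mu_1-\mu_2)-(m_1-m_2)\nabla\mu_2 .
\end{equation}
On $(s,T)$, $\nabla\chi$ is bounded by Lemma~\ref{ell}, $Q\in L^2(L^2)$ and $\partial_t\psi\in L^2(H^{-1})$. Difference quotients in time in the equation for $\chi$ therefore give $\chi\in H^1(s,T;H^1)$ and \eqref{dtxi}. Since $\NN=\int\psi\chi$, we obtain
\[
\NN'=2\int j\cdot\nabla\chi-\int Q\nabla\chi\cdot\nabla\chi .
\]
By monotonicity of $\partial F$,
\[
\int m_1\nabla(\mu_1-\mu_2)\cdot\nabla\chi=\int(\mu_1-\mu_2)\psi\ge\n{\nabla\psi}^2-\theta_0\n\psi^2\ge\tfrac12Z^2-\lambda_1^4X^2-CXZ .
\]
By Lemma~\ref{ell}, the first and last terms of $j$ contribute at most
\[
C(\n{u_1}+\n{\nabla\mu_2})\n\psi_{L^4}\n{\nabla\chi}_{L^4}\le C\lambda_2^2XZ .
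\]
The term with $Q$ is at most $CX^2+\n{\partial_t\vp_1}_{H^{-1}}\n{m'(\vp_1)|\nabla\chi|^2}_{H^1}\le C\lambda_1^2XZ$. Young's inequality gives \eqref{dN}. Finally, $\NN\le C\n\psi_{H^{-1}}^2\to0$ as $t\to0$.
\end{proof}

\section{A Linear Problem with a Supercritical Drift}\label{sec:lin}

In this section $u,\vp,\mu$ are as in Theorem~\ref{thmCH}, and $\rho,\nu,J,q$ are formed from them. A measurable family of linear operators $K(t)\colon H^2\to L^2$ is \emph{of lower order} if, for some $k_0\in L^1(0,T)$,
\begin{equation}\label{K}
\n{K(t)y}^2\le k_0(t)^{1/2}\n y_{H^1}\n y_{H^2}+k_0(t)\n y_{H^1}^2 .
\end{equation}
Sums of such families are of lower order. So is any $K$ with $|Ky|\le\alpha_1|\nabla y|+\alpha_2|y|$, where $\alpha_1\in L^4(0,T;L^4)$ and $\alpha_2\in L^2(0,T;L^3)$. We consider, forward or backward in time,
\begin{equation}\label{lin}
\pm(\rho D_ty+\nabla_qy)-2\dv(\nu\E(y))+Ky+\nabla p=f+h,\qquad\dv y=0 .
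\end{equation}

\begin{theorem}\label{thmlin}
Let $K$ be of lower order, $0<s<\tau\le T$, $f\in L^2(s,\tau;L^2)$ and $h\in L^2(s,\tau;H^1)$. Prescribe $y\in H^1_\sigma$ at time $s$ for the sign $+$, and at time $\tau$ for the sign $-$. Then \eqref{lin} has a unique solution $y\in\EE(s,\tau)$, $\nabla p\in L^2(s,\tau;L^2)$. The quantity $Y=\n y^2+\n{\curl y}^2$ satisfies
\begin{gather}
\pm Y'+c\n y_{H^2}^2\le\Theta Y+C\n f^2+C\sqrt\ell\,\n h_tY^{1/2},\label{lin1}\\
\n{\partial_ty}\le C\big((\lambda k^{1/2}+\Theta^{1/2})Y^{1/2}+\n y_{H^2}+\n f+\n h\big).\label{lin2}
\end{gather}
Here $\Theta=k_1+C\sqrt\ell\,k$, where $\n{k_1}_{L^1(0,T)}$ and the constants depend only on $\n{k_0}_{L^1}$ and the quantities in Theorem~\ref{thmCH}. For every $\eps>0$ there is $C_\eps$, which may depend on $\Theta$, such that
\begin{equation}\label{loss}
\exp\Big(\int_t^T\Theta\Big)\le C_\eps t^{-\eps},\qquad0<t\le T .
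\end{equation}
If $\vp_0$ is regular and $h=0$, then $\Theta\in L^1(0,T)$ and $s=0$ is allowed.
\end{theorem}

\begin{proof}
The functions $|u|$ and $|\nabla\vp|$ belong to $L^4(0,T;L^4)$. By \eqref{divcurl} we can therefore absorb $\rho By$, $\rho\nabla_uy$, $\E(y)\nabla\nu$ and $\nu\mathcal Ky$ into $K$, enlarging $k_0$. With $\Omega=\curl y$ and $a=J/\rho$, the equation becomes
\begin{equation}\label{lin3}
\pm(\partial_ty+\nabla_ay)+\frac\nu\rho\nabla^\perp\Omega+\frac1\rho\nabla p=\frac1\rho(f+h-Ky).
\end{equation}
By \eqref{CH3}, $\n a_{H^2}\le Ck$ and $\n a_{L^\infty}\le C\lambda k^{1/2}$.

\textbf{A priori estimates.} Let $y\in\EE(s,\tau)$ be a solution. Since $\partial_ty$ is solenoidal, testing \eqref{lin3} with $\nabla p$ gives
\[
\n{\nabla p}+\n{\partial_ty}\le C\mathcal D,\qquad\mathcal D:=\lambda k^{1/2}Y^{1/2}+\n y_{H^2}+\n{Ky}+\n f+\n h .
\]
In particular $|\ddt\n y^2|\le C\mathcal DY^{1/2}$. We now test \eqref{lin3} with $\nabla^\perp\Omega$ and treat the terms in turn.

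Since $\partial_t\Omega=\curl(\partial_ty+2Sy)$, we have $\int\partial_ty\cdot\nabla^\perp\Omega=\frac12\ddt\n\Omega^2+O(Y)$. The viscous term is at least $c\n{\nabla\Omega}^2$.

For the drift we use $\curl(\nabla_ay)=a\cdot\nabla\Omega+O(|\nabla a||\nabla y|+|a||y|)$ and $\int\Omega\,a\cdot\nabla\Omega=-\frac12\int\Omega^2\dv a$. By \eqref{bil}, for every $\eta>0$,
\[
\Big|\int\nabla_ay\cdot\nabla^\perp\Omega\Big|\le C\sqrt\ell\,k\,(Y^{1/2}+t\n y_{H^2})Y^{1/2}\le\eta\n y_{H^2}^2+C_\eta(\sqrt\ell\,k+t^2\ell k^2)Y .
\]
For the pressure, $\int\nabla p\cdot\nabla^\perp(\Omega/\rho)=0$, and hence
\[
\Big|\int\frac1\rho\nabla p\cdot\nabla^\perp\Omega\Big|\le C\n{\nabla\vp}_{L^\infty}\n{\nabla p}\n\Omega\le C\lambda\sqrt\ell\,\mathcal DY^{1/2}.
\]
Since $\lambda^4\le k$ and $\lambda\le Ct^{-1/4}$,
\[
C\lambda\sqrt\ell\,\mathcal DY^{1/2}\le\eta\n y_{H^2}^2+\n{Ky}^2+\n f^2+C_\eta(\sqrt\ell\,k+\lambda^2\ell)Y+C\sqrt\ell\,\n h_tY^{1/2}.
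\]
This also bounds $\ddt\n y^2$. The term with $h$ equals $\int\Omega\curl(h/\rho)$, which is at most $C\sqrt\ell\,\n h_tY^{1/2}$. The remaining terms are at most $C(\n f+\n{Ky})\n y_{H^2}$. By \eqref{K}, $\n{Ky}\le\eta'\n y_{H^2}+C_{\eta'}k_0^{1/2}Y^{1/2}$ for every $\eta'>0$. Choosing $\eta$ and then $\eta'$ small and using \eqref{divcurl}, we obtain \eqref{lin1} and \eqref{lin2} with
\[
k_1=C(1+k_0+\lambda^2\ell+t^2\ell k^2).
\]
This function is integrable by \eqref{CH2}.

To prove \eqref{loss}, let $0<t<t_0\le\min\{1,T\}$. The Cauchy-Schwarz inequality gives
\[
\int_t^{t_0}\sqrt\ell\,k\le\Big(\int_0^{t_0}t'k^2\,dt'\Big)^{1/2}\Big(\int_t^{t_0}\ell(t')\frac{dt'}{t'}\Big)^{1/2}\le\ell(t)\Big(\int_0^{t_0}t'k^2\,dt'\Big)^{1/2}.
\]
The last factor tends to zero with $t_0$, and \eqref{loss} follows. For regular $\vp_0$ we have $k\in L^2(0,T)$, so $\Theta\in L^1(0,T)$.

\textbf{Existence.} Multiply \eqref{lin3} by $\rho$, and for $0\le\vartheta\le1$ replace $\rho,\nu,J,K$ by $1-\vartheta+\vartheta\rho$, $1-\vartheta+\vartheta\nu$, $\vartheta J$, $\vartheta K$. This gives a continuous path of bounded operators, sending $(y,\nabla p)$ to the right-hand side in $L^2(s,\tau;L^2)$ and the datum in $H^1_\sigma$. The estimates above, with the whole right-hand side regarded as $f$, are uniform in $\vartheta$. For $\vartheta=0$ the equation is $\pm\partial_ty+\nabla^\perp\curl y+\nabla p=f$. It is solved by Galerkin's method with a fixed basis of $H^1_\sigma$: testing with $\partial_ty$ bounds $y$ in $H^1(L^2)\cap L^\infty(H^1)$, and the Helmholtz decomposition and \eqref{divcurl} then give $y\in L^2(H^2)$. The method of continuity completes the proof.
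\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The momentum equation \eqref{NS} is \eqref{lin} with the sign $+$, $K=0$, $h=0$ and
\begin{equation}\label{f}
f=-Bq-\rho b+\dv(2\nu S-\nabla\vp\otimes\nabla\vp),\qquad\n f\le C\lambda^2\sqrt\ell .
\end{equation}

\textbf{Step 1. Existence.}
We retard the transport velocity, as in \cite{CKN}. Choose $u_0^\eps\in H^1_\sigma$ with $u_0^\eps\to u_0$ in $L^2$ and $\eps\n{u_0^\eps}_{H^1}^2\le1$. Set $u=u_0^\eps$ on $[0,\eps]$, and let $\tilde u(t)=u(t-\eps)$ for $t\ge\eps$ and $\tilde u(t)=0$ for $t<\eps$. If $u$ is known on $[0,n\eps]$, Theorem~\ref{thmCH} with velocity $\tilde u$ gives $(\vp,\mu)$ on $[0,(n+1)\eps]$. Theorem~\ref{thmlin} then gives a solution $u$ of \eqref{NS} on $[\eps,(n+1)\eps]$, with $q=\rho\tilde u+J$. In finitely many steps we reach $T$.

We test \eqref{NS} with $u$. We use \eqref{dt1}, Korn's inequality, and the bound $\n{\nabla\vp}_{L^4}^2\le C\n\vp_{H^2}$ together with \eqref{st1}. For $t\ge\eps$ this gives
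\begin{equation}\label{kin}
\ddt\int\rho|u|^2+c\n u_{H^1}^2\le C(1+\n u^2+\n{\tilde u}^2+\n{\nabla\vp}^2)+C(\n u+\n{\nabla\vp})\n{\nabla\mu},
\end{equation}
with $C$ independent of $\tilde u$. By \eqref{CH1} and Gronwall's lemma, $u$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ uniformly in $\eps$. Hence \eqref{CH2} is uniform in $\eps$ as well.

For $t>4\eps$ choose $s\in(t/4,t/2)$ with $\n{u(s)}_{H^1}^2\le C/t$. Then \eqref{lin1} and \eqref{f} yield
\begin{equation}\label{uH1}
\sup_{[t/2,T]}\n u_{H^1}^2+\int_{t/2}^T\n u_{H^2}^2\le\frac Ct\exp\Big(\int_{t/4}^T\Theta\Big).
\end{equation}
Together with \eqref{lin2}, this bounds $u$ in $\EE(s,T)$ for each $s>0$, uniformly for small $\eps$.

To control the initial value, test \eqref{NS} with a time-independent $z\in H^1_\sigma$. By \eqref{dt1},
\[
\Big|\ddt\int\rho u\cdot z\Big|\le C\big(\n u_{L^4}\n{\tilde u}_{L^4}+\n u_{H^1}+\lambda^2+\lambda k^{1/2}\big)\n z_{H^1}.
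\]
The first three terms in the bracket are bounded in $L^2(0,T)$. The last is at most $Ct^{-1/2}(tk^2)^{1/4}$. H\"older's inequality gives, for $\eps\le t_0\le t$,
\begin{equation}\label{trace}
\Big|\Big[\int\rho u\cdot z\Big]_{t_0}^t\Big|\le Ct^{1/4}\n z_{H^1}.
\end{equation}
Similarly $\n{\vp(t)-\vp_0}_{H^{-1}}\le Ct^{1/2}$. Moreover, the right side of \eqref{kin} is bounded in $L^2(\eps,T)$, so $[\int\rho|u|^2]_\eps^t\le Ct^{1/2}$.

Now let $\eps\to0$ along a subsequence. By the Aubin-Lions lemma, for each $s>0$, $u$ converges in $C([s,T];L^2)\cap L^2(s,T;H^1)$ and $\vp$ converges in $C([s,T];C^1)$. The field $\tilde u$ has the same limit as $u$ in $L^2(s,T;H^1)$, and $\mu$ converges weakly. Thus the limit solves \eqref{NS}--\eqref{CH} for $t>0$ and satisfies \eqref{trace} with $t_0=0$ and value $\int\rho(\vp_0)u_0\cdot z$ there. Any weak limit point $u_*$ of $u(t)$ as $t\to0$ is solenoidal, and $\rho(\vp_0)(u_*-u_0)$ is orthogonal to $H^1_\sigma$. Hence $u_*=u_0$, and \eqref{weak} holds. Since also $\limsup_{t\to0}\int\rho|u|^2\le\int\rho(\vp_0)|u_0|^2$, we have $u(t)\to u_0$ strongly. We have constructed a weak solution which is continuous in $L^2_\sigma\times H^1$ and satisfies the stated bounds for $s>0$.

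\textbf{Step 2. Every weak solution is strong for positive times.}
Let $(u,\vp,\mu)$ be any weak solution. By the uniqueness in Theorem~\ref{thmCH}, $(\vp,\mu)$ satisfies \eqref{st2}, \eqref{CH2} and \eqref{CH3}. Choose $s>0$ with $u(s)\in H^1$. Let $\hat u\in\EE(s,T)$ solve \eqref{lin} with the sign $+$, $K=0$, $h=0$, the force \eqref{f} and $\hat u(s)=u(s)$. Then $e=u-\hat u$ satisfies
\[
\int\rho e\cdot y\,\Big|_{t=T}=\int_s^T\!\!\int\big(e\cdot(\rho D_ty+\nabla_qy)-2\nu\E(e):\E(y)\big)
\]
for smooth solenoidal $y$. This extends to $y\in\EE(s,T)$ by density, because $q\in L^\infty(s,T;L^2)$ and $e\in L^4(s,T;L^4)$. Take for $y$ the backward solution of \eqref{lin} with $K=0$, $h=0$, force $e$ and $y(T)=0$. We obtain $\int_s^T\n e^2=0$.

Hence the solution is strong on $[s,T]$ for every $s>0$. For regular data the same argument works with $s=0$, and Theorem~\ref{thmlin} gives the stated bounds. As in Step 1, every weak solution satisfies \eqref{uH1}, and \eqref{trace} with $t_0=0$.

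\textbf{Step 3. Weighted bounds.}
Let $(u_i,\vp_i,\mu_i)$, $i=1,2$, be weak solutions with the same data, and let $0<\tau\le\min\{1,T\}$. In Steps 3--6 constants may depend on the two solutions, but not on $\tau$. For a function $f$ on $(0,\tau)$ we write
\[
f\in\OO_p(\alpha)\quad\text{if}\quad\n{t^{\eps-\alpha}f}_{L^p((0,\tau),\,dt/t)}\le C_\eps\ \text{ for every }\eps>0 .
\]
By H\"older's inequality, the exponents $\alpha$ and $1/p$ add under multiplication. We have $\ell\in\OO_\infty(0)$, and $\OO_p(\alpha)\subset\OO_{p'}(\alpha')$ for $p'\le p$ and $\alpha'\le\alpha$. Summing over dyadic intervals shows that $f\in\OO_2(\alpha)$ whenever $\int_{t/2}^tf^2\le C_\eps t^{2\alpha+1-\eps}$ for all $t\le\tau$ and $\eps>0$. Finally,
\begin{equation}\label{small}
f\in\OO_1(-\tfrac78)\quad\Longrightarrow\quad\int_0^\tau|f|\,dt\le C\tau^{1/16}.
\end{equation}

For each solution, \eqref{CH2} says that $\lambda\in\OO_\infty(-\frac14)$ and $k,\n{\partial_t\vp}_{H^1}\in\OO_2(-1)$. Consequently $\Theta\in\OO_1(-1)$. From \eqref{CH3} and $\n{\partial_t\vp}^2\le\n{\partial_t\vp}_{H^{-1}}\n{\partial_t\vp}_{H^1}$ we get
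\begin{equation}\label{T1}
\n{\nabla\vp}_{L^\infty}\in\OO_\infty(-\tfrac14),\qquad\lambda k^{1/2},\ \n{\partial_t\vp}\in\OO_4(-\tfrac34),\qquad\n{\nabla\mu}_{L^4}\in\OO_8(-\tfrac58).
\end{equation}
From \eqref{uH1}, \eqref{loss} and \eqref{lin2} we get $\n u_{H^2}\in\OO_2(-1)$ and
\begin{equation}\label{T2}
\n u_{H^1}\in\OO_\infty(-\tfrac12),\qquad\n u_{L^4}\in\OO_\infty(-\tfrac14),\qquad\n{\partial_tu}\in\OO_2(-\tfrac54).
\end{equation}

\textbf{Step 4. The difference of the fluxes.}
We use the notation of Lemma~\ref{diff} and set
\[
N^2=\int_0^\tau\n w_{t,*}^2\,\frac{dt}t .
\]
This is finite, since $\n w_{t,*}\le Ct^{1/4}$. Suppose that $N>0$. By Lemma~\ref{ell} and $\n{\nabla\vp_2}_{L^4}\le Ct^{-1/8}$,
\[
\n{\vp_2\nabla\chi}_t\le C\big(X^{1/2}Z^{1/2}+t^{-1/8}X^{3/4}Z^{1/4}+t^{-1/4}X\big)\le C\big(t^{-1/4}X+t^{1/4}Z\big).
\]
Thus \eqref{dN} becomes
\[
\NN'+\tfrac c2Z^2\le C(\lambda_1^4+\lambda_2^4)\NN+Ct^{1/2}\n w_{t,*}^2+Ct^{-1/4}\n w_{t,*}\NN^{1/2}.
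\]
The integrals over $(0,t)$ of $t^{1/2}\n w_{t,*}^2$ and $t^{-1/4}\n w_{t,*}$ are at most $t^{3/2}N^2$ and $t^{3/4}N$. Gronwall's lemma therefore gives $\sup_{(0,t)}X^2+\int_0^tZ^2\le Ct^{3/2}N^2$. So $X\in N\OO_\infty(\frac34)$ and $Z\in N\OO_2(\frac14)$, and Lemma~\ref{ell} yields
\begin{equation}\label{T3}
\n\xi_{L^\infty}\in N\OO_4(\tfrac12),\qquad\n\xi_{L^4}\in N\OO_8(\tfrac58),\qquad\n\psi_{L^4}\in N\OO_{8/3}(\tfrac38).
\end{equation}

With $j$ from \eqref{j} we have $q_1-q_2=\rho(0)w+\kappa j$. We write this as
\begin{equation}\label{dq}
q_1-q_2=\rho_2w+\kappa(\partial_t\xi+r),\qquad r:=j-\vp_2w-\partial_t\xi .
\end{equation}
We claim that
\begin{equation}\label{T4}
\n r\in N\OO_2(-\tfrac14).
\end{equation}
Since $\dv\partial_t\xi=-\partial_t\psi=\dv j$, we have $\dv r=-w\cdot\nabla\vp_2$. By \eqref{j} and \eqref{dtxi},
\[
r=r_0-m_1\nabla\vartheta,\qquad r_0=\psi u_1-(m_1-m_2)\nabla\mu_2-Q\nabla\chi,
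\]
where $\vartheta$ is the mean-free part of $\mu_1-\mu_2+\partial_t\chi$. Thus the uncontrolled function $\mu_1-\mu_2$ enters only through $\vartheta$, which solves an elliptic equation. Testing it with $\vartheta$ gives
\[
\int m_1|\nabla\vartheta|^2=\int r_0\cdot\nabla\vartheta-\int w\cdot(\vartheta\nabla\vp_2).
\]
By \eqref{bil} and \eqref{st2}, $\n{\vartheta\nabla\vp_2}\le C\sqrt\ell\,\n{\nabla\vartheta}$ and $\n{\vartheta\nabla^2\vp_2}\le C\sqrt\ell\,t^{-1/4}\n{\nabla\vartheta}$. With \eqref{CH3} we obtain $\n{\vartheta\nabla\vp_2}_t\le C\sqrt\ell\,t^{-1/4}\n{\nabla\vartheta}$. Therefore
\[
\n r\le C\n\psi_{L^4}(\n{u_1}_{L^4}+\n{\nabla\mu_2}_{L^4})+C(1+\n{\partial_t\vp_1})\n\xi_{L^\infty}+C\sqrt\ell\,t^{-1/4}\n w_{t,*}.
\]
Now \eqref{T4} follows from \eqref{T1}--\eqref{T3} and $\n w_{t,*}\in N\OO_2(0)$.

\textbf{Step 5. The dual problem.}
Put $A=\nabla u_2+B$ and
\[
Ky=\rho_2B^Ty-\rho_2(\nabla y)^Tu_2-(u_2\cdot y)\nabla\rho_2 .
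\]
As $w$ is solenoidal, an integration by parts gives $\int Ky\cdot w=\int\rho_2Aw\cdot y$. We have $u_2\in L^4(0,T;L^4)\cap L^6(0,T;L^3)$. Also $\n{\nabla\rho_2}_{L^\infty}\le Ct^{-1/4}\sqrt\ell$, which belongs to $L^3(0,T)$. Hence $|u_2||\nabla\rho_2|\in L^2(0,T;L^3)$, and $K$ is of lower order.

Let $h(t)$ be $(Nt)^{-1}$ times the Riesz representative of $w(t)$ for the Hilbert norm $\n\cdot_t$. Then
\begin{equation}\label{h}
\int_0^\tau\!\!\int w\cdot h=N,\qquad\int_0^\tau t\n h_t^2\,dt=1 .
\end{equation}
Let $y$ solve \eqref{lin} backward on $(0,\tau]$, with the coefficients of the first solution, this $K$ and $h$, $f=0$ and $y(\tau)=0$. By \eqref{h}, $\int_t^\tau\sqrt\ell\,\n h_{t'}\,dt'\le\ell(t)$. Hence \eqref{lin1} and \eqref{loss} give
\[
\sup_{[t,\tau]}\n y_{H^1}^2+\int_t^\tau\n y_{H^2}^2\le C_\eps t^{-\eps}\qquad\text{for all }\eps>0 .
\]
In particular $\n y_{H^2}\in\OO_2(-\frac12)$. Moreover, $\n h\le t^{1/4}\n h_t\in\OO_2(-\frac34)$. Using \eqref{lin2} and the inequality $\n y_{L^\infty}\le C\n y_{H^1}^{3/4}\n y_{H^2}^{1/4}$, we conclude that
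\begin{equation}\label{T5}
\n y_{H^1}\in\OO_\infty(0),\quad\n{\nabla y}_{L^4}\in\OO_4(-\tfrac14),\quad\n y_{L^\infty}\in\OO_8(-\tfrac18),\quad\n{\partial_ty}\in\OO_2(-\tfrac34).
\end{equation}

\textbf{Step 6. Uniqueness.}
For $t>0$ we subtract the two momentum equations and use \eqref{dq}:
\begin{multline*}
\rho_1D_tw+\nabla_{q_1}w-2\dv(\nu_1\E(w))+\rho_2Aw+\nabla(\pi_1-\pi_2)\\
=-\kappa\psi(\partial_tu_2+Bu_2+b)-\kappa A(\partial_t\xi+r)+\dv\TT',
\end{multline*}
where $\TT'=2(\nu_1-\nu_2)(\E(u_2)+S)-\nabla\psi\otimes\nabla\vp_1-\nabla\vp_2\otimes\nabla\psi$. By \eqref{dt1} and the equation for $y$,
\[
\ddt\int\rho_1w\cdot y+\int w\cdot h=-\kappa\int\big(\psi(\partial_tu_2+Bu_2+b)+A(\partial_t\xi+r)\big)\cdot y-\int\TT':\nabla y .
\]
To remove $\partial_t\xi$, we use $\dv\xi=-\psi$ to compute
\[
\ddt\int A\xi\cdot y=\int A\partial_t\xi\cdot y+\int A\xi\cdot\partial_ty+\int\partial_tu_2\cdot(\psi y-\nabla_\xi y)+\mathcal R .
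\]
The remainder comes from the time derivatives of $g$, its Christoffel symbols and $B$, and satisfies $|\mathcal R|\le C\int(1+|u_2|+|\nabla u_2|)|\xi||y|$. The identity is justified by mollification in time: on each $(s,\tau)$ with $s>0$ we have $u_2,y\in\EE$ and $\xi\in H^1(L^2)\cap L^\infty(H^2)$.

We multiply this identity by $\kappa$ and add it to the previous one. For $\mathcal B=\int(\rho_1w+\kappa A\xi)\cdot y$ we obtain
\begin{equation}\label{dual}
\mathcal B'+\int w\cdot h=P_1+P_2+P_3+P_4,
\end{equation}
where
\begin{align*}
P_1&=\kappa\mathcal R-\kappa\int\psi(Bu_2+b)\cdot y,&P_2&=\kappa\int A\xi\cdot\partial_ty-\kappa\int\partial_tu_2\cdot\nabla_\xi y,\\
P_3&=-\kappa\int Ar\cdot y,&P_4&=-\int\TT':\nabla y .
\end{align*}
Put $\varrho=1+\n{u_2}_{H^1}\in\OO_\infty(-\frac12)$. By \eqref{T1}--\eqref{T3}, \eqref{T4} and \eqref{T5},
\begin{align*}
|P_1|&\le C\varrho(\n\xi_{L^4}+\n\psi_{L^4})\n y_{H^1}&&\in N\OO_{8/3}(-\tfrac18),\\
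|P_2|&\le C\n\xi_{L^\infty}(\varrho\n{\partial_ty}+\n{\partial_tu_2}\n y_{H^1})&&\in N\OO_{4/3}(-\tfrac34),\\
|P_3|&\le C\varrho\n r\n y_{L^\infty}&&\in N\OO_{8/5}(-\tfrac78),\\
|P_4|&\le C\varrho\n\psi_{L^4}\n{\nabla y}_{L^4}+CZ\max_i\n{\nabla\vp_i}_{L^\infty}\n y_{H^1}&&\in N\OO_{8/5}(-\tfrac38).
\end{align*}
All four terms therefore lie in $N\OO_1(-\frac78)$.

It remains to treat $\mathcal B$ near $t=0$. We have $\rho_1w=\rho_1u_1-\rho_2u_2-\kappa\psi u_2$. Apply \eqref{trace} to both solutions, with $t_0=0$ and the fixed field $z=y(t)$. Since the data agree,
\[
|\mathcal B(t)|\le C\big(t^{1/4}+\n\psi_{L^4}+\varrho\n\xi_{L^4}\big)\n y_{H^1}\in(1+N)\OO_1(\tfrac18).
\]
Thus $\int_0^\tau|\mathcal B|\,dt/t<\infty$, and $\mathcal B(s_n)\to0$ for some sequence $s_n\to0$. Also $\mathcal B(\tau)=0$. We integrate \eqref{dual} over $(s_n,\tau)$ and let $n\to\infty$. By \eqref{h} and \eqref{small},
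\[
N\le C\tau^{1/16}N .
\]
For small $\tau$ this contradicts $N>0$. Hence $u_1=u_2$ on some interval $[0,\tau]$, and Theorem~\ref{thmCH} gives $\vp_1=\vp_2$ and $\nabla\mu_1=\nabla\mu_2$ there.

Let $t_*$ be the supremum of the times up to which the solutions agree. By continuity they have the same admissible value at $t_*$. If $t_*<T$, the argument can be repeated from $t_*$, a contradiction. For singular $F$, $\vp$ determines $\mu$. This proves (i) and, with Steps 1 and 2, also (ii).

\textbf{Step 7. Dependence on the data.}
Weakly convergent data as in (iii) are bounded, and their mean values stay away from $\pm1$. The corresponding solutions thus satisfy the bounds of Step 1 uniformly, including \eqref{trace}. By the compactness argument given there, every subsequence has a further subsequence converging in $C([s,T];L^2_\sigma\times H^1)$, for all $s>0$, to a weak solution with datum $(u_0,\vp_0)$. By uniqueness the whole sequence converges. \qed

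\section{Proof of Theorem \ref{sep}}\label{sec:sep}

\textbf{Step 1. Sufficiency.}
By Theorem~\ref{main}, $\vp$ is continuous on $[s,T]\times M$, and $\n{\hat\mu(t)}_{H^1}+\n{\nabla\vp(t)}_{L^\infty}\le R$ for a.e.\ $t\in[s,T]$. Fix such a time and suppose that $\max\vp(t)\ge1-\delta/2$, with $0<\delta<\frac12$. For $r\in[\delta,\frac12]$, the set $\{\vp\ge1-r\}$ contains a ball of radius $r/(2R)$. Its measure is therefore at least $a:=c_0r^2$, where $0<c_0=c_0(R)\le|M|$. On this set $\zeta=F'(\vp)\ge F'(1-r)$. The last inequality in \eqref{st1}, with $c=\hat\mu^*(a)$, gives
\[
a\big(F'(1-r)-c\big)\le\int(\zeta-c)_+\le\int(|\hat\mu|-c)_+=a\big(\hat\mu^{**}(a)-c\big).
\]
Hence $|F'(1-r)|\le|F'(\frac12)|+\hat\mu^{**}(c_0r^2)$. Substituting $a=c_0r^2$ and using \eqref{Han}, we obtain
\[
I_+(\delta)\le C(R).
\]
Since $I_+(0)=\infty$, this is impossible for $\delta$ below a threshold depending only on $F$ and $R$. The same argument applies to $-\vp$, and \eqref{separ} follows by continuity.

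If $F\in C^3((-1,1))$, then \eqref{separ} gives $\Psi'(\vp)\in L^\infty(s,T;H^2)\cap H^1(s,T;L^2)$. The additional regularity follows from $\mu=-\Delta\vp+\Psi'(\vp)$, by elliptic theory and by differentiation in time. This proves (i).

\textbf{Step 2. Necessity.}
Assume that $I_+(0)<\infty$; the other case is symmetric. The function $\gamma(l)=F'(1-e^{-2l})_+$ is nondecreasing, and $\int_1^\infty\gamma(l)^2l^{-2}\,dl<\infty$. Define
\[
f(l)=\frac1l\int_l^{2l}\gamma(l')\,dl' .
\]
Then $f\ge\gamma$ and $|f'(l)|\le2\gamma(2l)/l$, so $f'\in L^2(1,\infty)$. In a chart centered at a point $x_0$, the function $f(\log(1/|x|))$ therefore belongs to $H^1$ near $x_0$, and it dominates $F'(1-|x|^2)$.

Choose $\underline\vp\in C^2(M)$ with $\underline\vp=1-|x|^2$ near $x_0$ and $0\le\underline\vp<1$ on $M\setminus\{x_0\}$. Cutting off $f(\log(1/|x|))$ and adding a large constant, we find $G\in H^1$ with
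\[
G\ge\underline\vp-\Delta\underline\vp+F'(\underline\vp)\quad\text{a.e.},
\]
where $\Delta$ refers to $g(0)$. Let $\vp_0\in H^2$ solve \eqref{resolv} with this $G$; the approximation preceding \eqref{resolv} provides a solution. Since $F$ is singular, $|\vp_0|<1$ a.e., so $|\overline{\vp_0}|<1$. Moreover $\mu_0=G-(1+\theta_0)\vp_0\in H^1$. Thus $(0,\vp_0)$ is a regular datum.

We subtract the equation for $\vp_0$ from the inequality for $\underline\vp$ and test with $(\underline\vp-\vp_0)_+$. As $F'$ is monotone, this gives $\vp_0\ge\underline\vp$. Since $\vp_0$ is continuous, $\vp_0(x_0)=1$, which proves (ii).

\textbf{Step 3. General singular potentials.}
For a.e.\ $t$ we have $\hat\mu(t)\in H^2\subset L^\infty$. By \eqref{st1} with $p=\infty$, $F'(\vp(t))$ is then bounded, so $\n{\vp(t)}_{L^\infty}<1$. The set of times with this property is open because $\vp$ is continuous on $(0,T]\times M$. This proves (iii). \qed

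\end{document}
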